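\documentclass[twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pal}{\mathrm{pal}}
\newcommand{\apal}{\mathrm{apal}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Tight Bounds on Antipalindromic and Palindromic Subsequences of
Binary Circular Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lyngs{\o} and Pedersen conjectured in 1999 that a circular word of length $n$
with equally many zeros and ones has an antipalindromic subsequence of length
at least $2n/3$. The best lower bound known to us is the trivial $n/2$. We
settle the problem: the conjecture is false, and the correct constant is
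$2-\sqrt2\approx0.586$. The same constant replaces $2/3$ in the palindromic
conjecture of M\"ullner and Ryzhikov. More generally, a circular word with
$n_0$ zeros and $n_1$ ones has an antipalindromic subsequence of length at
least $2(n-\sqrt{n_0^2+n_1^2})$. This bound, and a companion bound for
palindromes, are asymptotically tight at every density. The lower bounds come
from a two-phase symmetrization attack resembling the babble-and-push attack
on causal channels. The matching examples adapt the deletion codes of Bukh,
Guruswami and H{\aa}stad.
\end{abstract}

\begin{IEEEkeywords}
circular words, palindromes, adversarial deletions, symmetrization
\end{IEEEkeywords}

\section{Introduction}

Alice writes $n$ bits around a ring and sends the ring to Bob. The ring has no
marked starting point, and it may be turned over on the way. From the back,
the bits appear in reverse order. Depending on the medium, they are either
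unchanged or complemented, as on the two strands of a DNA molecule. Bob would
like to know which side he is looking at. An adversary, Calvin, tries to stop
him by deleting bits. If the bits that remain look the same from both sides,
Bob cannot tell. In the first medium this happens when Calvin leaves a
\emph{palindrome}. In the second it happens when he leaves an
\emph{antipalindrome}, a word equal to the complement of its reversal.

How many bits can Calvin keep, whatever Alice writes? For balanced words the
answer was conjectured to be $2n/3$ in both media. In this paper we show that
it is $(2-\sqrt2+o(1))n$, and we find the answer for unbalanced words as well.
The main work is a strategy for Calvin that succeeds against every word.

\subsection{Previous and related work}

\noindent{\bf The conjectures:}
The antipalindromic question was posed by Lyngs{\o} and
Pedersen~\cite{LP99}, in the language of non-crossing matchings on a circle,
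as part of a study of protein folding in the two-dimensional HP model. They
conjectured that $2n/3$ can be kept in every balanced circular word. A length
of $n/2$ is easy to guarantee. M\"ullner and Ryzhikov~\cite{MR19} recorded
that improving on $n/2$ was open. They proposed the palindromic counterpart of
the conjecture, and constructed words showing that neither constant can exceed
$2/3$. We know of no later improvement on either side.

\noindent{\bf Deletion codes:}
Words that oscillate at very different frequencies have short common
subsequences; see Bukh and Ma~\cite{BM14}. Bukh, Guruswami and
H{\aa}stad~\cite{BGH17} built deletion codes from such words, with longest
common subsequences of relative length about $2/3$. They lowered this to
$2-\sqrt2+\e$ by inserting short runs of the opposite letter, which they call
\emph{dirt}, into the long runs. Our examples use their idea, with the amount
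of dirt adjusted to the letter densities. In the other direction, Guruswami,
He and Li~\cite{GHL21} proved that every sufficiently large set of binary
words contains two with a common subsequence of relative length
$1/2+10^{-40}$. Their proof selects a favorable pair from the set. In our
problem the pair is forced: it is a word and its mirror image.

\noindent{\bf Two-phase attacks:}
Dey, Jaggi, Langberg and Sarwate~\cite{DJLS13} bounded the capacity of
channels with causal adversaries by the \emph{babble-and-push} attack. The
jammer first spends an adjustable part of his budget on noise. He then uses
Plotkin's averaging bound~\cite{Plo60} to find a nearby decoy, and pushes the
output to a point that is symmetric between the decoy and the true codeword.
The bound results from optimizing the size of the first phase. Our attack has a
similar outline, and we take the names of the characters from~\cite{DJLS13}. Our first phase
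works by a different mechanism, and we use none of their theorems.

\noindent{\bf Pair elimination and path systems:}
Our first phase repeatedly removes adjacent unequal letters. A one-sided
version of this operation is used to find the solitons of the box--ball
system~\cite{TS90}. Families of grid paths that turn where two words agree are
central to Tiskin's work on string comparison~\cite{Tis08}. The family that we
construct is a different one, in which some grid edges are left empty on
purpose.

\subsection{Main result}

Let $\apal(w)$ and $\pal(w)$ be the lengths of the longest antipalindromic and
palindromic subsequences of a circular word $w$. Formal definitions are in
Section~\ref{sec:model}. For $\rho\in[0,1]$ put
\begin{align*}
f_{\co}(\rho)&=2-2\sqrt{\rho^2+(1-\rho)^2},\\
f_{\id}(\rho)&=\begin{cases}
2-2\sqrt{2\rho(1-\rho)}, & 1/3\le\rho\le2/3,\\
\max\{\rho,1-\rho\}, & \text{otherwise.}
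\end{cases}
\end{align*}

\begin{theorem}\label{thm:lower}
Every binary circular word $w$ of length $n$ with $\rho n$ ones satisfies
\[
\apal(w)\ge f_{\co}(\rho)\,n,\qquad \pal(w)\ge f_{\id}(\rho)\,n-4 .
\]
\end{theorem}

\begin{theorem}\label{thm:upper}
Let $\rho\in(0,1)$ and $\e>0$. For all sufficiently large $n$ there are
circular words $w,w'$ of length $n$, each with $\lfloor\rho n\rfloor$ ones,
such that
\[
\apal(w)\le(f_{\co}(\rho)+\e)n,\qquad \pal(w')\le(f_{\id}(\rho)+\e)n .
\]
\end{theorem}

At $\rho=1/2$ both functions equal $2-\sqrt2$, and this is the minimum value
of $f_{\id}$. We obtain the following.

\begin{corollary}
The minimum of $\apal(w)$ over balanced circular words of even length $n$ is
$(2-\sqrt2+o(1))n$. So is the minimum of $\pal(w)$ over all binary circular
words of length $n$. In particular, the conjecture of Lyngs{\o} and Pedersen
and its palindromic counterpart are false.
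\end{corollary}

We add three comments. The antipalindromic lower bound has no error term and
holds for every $n$. For balanced words, a single construction serves for both
parts of Theorem~\ref{thm:upper}. Finally, when one letter has density above
$2/3$, keeping only that letter is asymptotically the best way to guarantee a
palindrome.

\subsection{Techniques and Proof Overview}

Calvin's decoy is the mirror image of Alice's word. Index the columns of a
toroidal grid by the word and the rows by its mirror image, and mark the cells
where the two agree. For a balanced word, half of the cells are marked.
Averaging over the diagonals of the grid, as in Plotkin's bound, gives the
constant $1/2$.

To do better, Calvin follows a two-phase \emph{``peel-and-push''} strategy. In
the first phase he peels off $mn$ pairs of unequal letters, starting with the
finest oscillations of the word. We show that this lets him replace the
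diagonals by a smaller family of monotone paths. The number of paths drops by
a factor $1-m$, while the fraction of cells at which they collect an agreement
drops only from $1/2$ to $1/2-m^2$. In the second phase he averages over the
smaller family, picks the best path, and deletes letters until the word and
its decoy coincide. He keeps at least a fraction
\[
\frac{1/2-m^2}{1-m}
\]
of the letters. The saving is linear in $m$ and the loss is quadratic, so some
peeling always pays. The best choice, $m=1-1/\sqrt2$, gives $2-\sqrt2$.

Section~\ref{sec:lower} analyzes this strategy. Section~\ref{sec:upper}
constructs words against which no strategy does better. Two routine
computations are left to the Appendix.

\section{Model and preliminaries}\label{sec:model}

A \emph{circular word} of length $n$ is a sequence $w=(w_i)_{i\in\Z}$ of bits
with period $n$. A \emph{subsequence} of $w$ is a word
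$u=w_{i_1}\cdots w_{i_m}$ with $i_1<\dots<i_m<i_1+n$. It is a palindrome if
$u_\ell=u_{m+1-\ell}$ for all $\ell$, and an antipalindrome if
$u_\ell\ne u_{m+1-\ell}$ for all $\ell$. A \emph{run} is a maximal stretch of
equal letters. We write $\bar c=1-c$, and $n_c$ for the number of letters $c$
in one period of $w$.

To treat both problems at once, let $\sigma$ denote either the identity map
$\id$ or the complement map $\co$ on $\{0,1\}$. A \emph{fold of size $m$} is a
list of \emph{chords} $(i_1,j_1),\dots,(i_m,j_m)$ with
\begin{equation}\label{eq:fold}
j_m<\dots<j_1<i_1<\dots<i_m<j_m+n
\end{equation}
and $w_{i_\ell}=\sigma(w_{j_\ell})$ for all $\ell$. Let $F_\sigma(w)$ be the
largest size of a fold. Then
\begin{equation}\label{eq:F}
\begin{gathered}
\apal(w)=2F_{\co}(w),\\
2F_{\id}(w)\le\pal(w)\le2F_{\id}(w)+1 .
\end{gathered}
\end{equation}
Each letter lies on at most one chord of a fold. Hence inserting or changing
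one letter alters $F_\sigma$ by at most $1$.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

The theorem is trivial for constant words, so assume $n_0,n_1\ge1$. Put
\[
D=\begin{cases}n_0^2+n_1^2, & \sigma=\co,\\ 2n_0n_1, & \sigma=\id.\end{cases}
\]
We will prove that for every real $a\in[0,\min\{n_0,n_1\}]$,
\begin{equation}\label{eq:goal}
2F_\sigma(w)\ge\frac{n^2-D-a^2}{n-a}-\delta_\sigma,
\end{equation}
where $\delta_{\co}=0$ and $\delta_{\id}=4$. The parameter $a$ is the size of
Calvin's first phase.

Let $r$ be a large even integer. Let $x$ be the circular word of length $N=rn$
obtained by repeating each letter of $w$ $r$ times. The decoy is the word $y$
given by $y_j=\sigma(x_{1-j})$.

Consider the grid of cells $(i,j)\in\Z_N\times\Z_N$. Columns $i$ are numbered
from left to right and rows $j$ from top to bottom. A cell is a \emph{match}
if $x_i=y_j$. The number of matches is
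\begin{equation}\label{eq:M}
M=r^2(n^2-D).
\end{equation}
A \emph{horizontal wire} leads from $(i,j)$ to $(i+1,j)$. It lies in row $j$,
at the \emph{gap} between $x_i$ and $x_{i+1}$. A \emph{vertical wire} leads
from $(i,j)$ to $(i,j+1)$. It lies in column $i$, at the gap between $y_j$ and
$y_{j+1}$. Calvin proceeds as follows.

\begin{itemize}
\item \textbf{(``Peel'')} Set $x^{(0)}=x$. In round $h=1,2,\dots$, provided
$x^{(h-1)}$ contains both letters, any two cyclically consecutive letters of
$x^{(h-1)}$ that differ are declared a \emph{pair of level $h$}. Removing all
these pairs gives $x^{(h)}$. Calvin stops after $k$ rounds, where $k$ is
chosen in Claim~\ref{cl:peel}. Letters never removed have level $\infty$. He
does the same with $y$.

\item \textbf{(``Push'')} From the pairs, Calvin builds a family of paths along
the wires, by the rule given below. He picks the piece of path that turns at
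the largest number of matches and reads a fold from these turns. He deletes
all letters outside the fold.
\end{itemize}

The peeling is bookkeeping only. A letter that has been paired may still
appear in the final fold.

Each pair \emph{reads} $01$ or $10$, in order of increasing index. The peeling
of $y$ is the mirror image of that of $x$, so both words have the same number
$A_h$ of pairs of level $h$. Let $A=A_1+\dots+A_k$.

\begin{claim}\label{cl:peel}
The pairs are disjoint. In each of the two words, exactly half of the pairs of
level $h$ read $01$. The number $k\ge0$ can be chosen so that $|A-ra|\le n$.
\end{claim}

\begin{proof}
All runs of $x$ have even length. If this holds for $x^{(h-1)}$, then the
first and last letters of a run are distinct, so the pairs of round $h$ are
disjoint. Every run loses exactly two letters. The runs of $x^{(h)}$ are
concatenations of what is left of these runs, so they again have even length.
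Around the circle, the boundaries between runs alternate between $01$ and
$10$.

The number of runs is at most $n$ initially and never increases, so
$A_h\le n$. Each pair contains one zero and one one. The process can therefore
continue until $r\min\{n_0,n_1\}\ge ra$ pairs have been removed. Take the
least $k$ with $A\ge ra$.
\end{proof}

We now give the rule for the paths. Let $1\le h\le k$. The \emph{$h$-label} of
a gap of $x$ is the two-letter word formed by the nearest letter of
$x^{(h-1)}$ to its left and the nearest letter of $x^{(h-1)}$ to its right. If
the label is $01$ or $10$, these two letters form a pair of level $h$. Gaps of
$y$ are labeled in the same way. Rows and columns inherit the levels and pairs
of their letters. Certain wires are declared \emph{used}:

\begin{itemize}
\item In a row of level $\infty$, every horizontal wire is used.
\item In a row $j$ of level $h\le k$, the horizontal wire at a gap is used if
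and only if the $h$-label of that gap is $y_jy_j$ or equals the reading of the
pair containing $j$.
\item Vertical wires follow the same two rules, with $x$ and $y$ exchanged.
\end{itemize}

Informally, the two rows of a pair carry a single path between them. That path
stays in the row that agrees with the current letter of $x^{(h-1)}$.

\begin{claim}\label{cl:flux}
At each gap of $x$, exactly $A_h$ of the $2A_h$ rows of level $h$ have a used
wire. The same holds for gaps of $y$ and columns. In total, $2N(N-A)$ wires
are used.
\end{claim}

\begin{proof}
If the $h$-label is $00$ or $11$, one row of each pair is used. If it is $01$
or $10$, both rows are used in the $A_h/2$ pairs with that reading, and no
other row of level $h$ is used. There are $N-2A$ rows of level $\infty$, so
each gap carries $N-A$ used wires. The two words have $2N$ gaps together.
\end{proof}

\begin{claim}\label{cl:cells}
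At each cell $(i,j)$, the used wires are as follows.
\begin{enumerate}
\item If $i$ and $j$ both have level $\infty$, all four wires are used.
\item If the level of $i$ is smaller than that of $j$, then the two horizontal
wires are both used or both unused. The two vertical wires are both used if
$x_i=y_j$, and both unused otherwise. The symmetric statement holds if the
level of $j$ is the smaller one.
\item Suppose that columns $i,i'$ and rows $j,j'$ are pairs of the same level,
each listed in reading order. Then the used wires are those in the table
below, where matches are starred.
\end{enumerate}
\[
\begin{array}{c|c|c}
\text{cell} & \text{same reading} & \text{opposite readings}\\ \hline
(i,j)   & \text{all four}\ {*} & \text{none}\\
(i',j)  & \text{left, bottom}  & \text{top, right}\ {*}\\
(i,j')  & \text{top, right}    & \text{left, bottom}\ {*}\\
(i',j') & \text{all four}\ {*} & \text{none}
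\end{array}
\]
In particular, every cell has as many used wires entering as leaving.
\end{claim}

\begin{proof}
Part 1 holds by definition.

For part 2, let $i$ have level $g$ and $j$ have level $h>g$. If $h=\infty$,
both horizontal wires are used. Otherwise $x_i$ does not belong to
$x^{(h-1)}$. The gaps on its two sides then have the same $h$-label, so the
two horizontal wires have the same status. Next, $y_j$ belongs to $y^{(g-1)}$
and is not paired in round $g$, so its two neighbors in $y^{(g-1)}$ equal
$y_j$. Both gaps next to $y_j$ therefore have $g$-label $y_jy_j$. In column
$i$, the wires at these gaps are used exactly when $x_i=y_j$.

For part 3, let the common level be $h$, and write $x_i=b$, $x_{i'}=\bar b$.
Since the pairs are disjoint, the gap just before $i$ has $h$-label $bb$, and
the gap just after $i'$ has $h$-label $\bar b\bar b$. Every gap from $i$ to
$i'$ has $h$-label $b\bar b$. Thus, among rows $j$ and $j'$:
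\begin{itemize}
\item just left of column $i$, only the row with letter $b$ is used;
\item just right of column $i'$, only the row with letter $\bar b$ is used;
\item between the two columns, both rows are used if the readings are the
same, and neither is used otherwise.
\end{itemize}
The corresponding statements hold for the two columns. Together they give the
table.
\end{proof}

At each cell, join the entering used wires to the leaving ones. If all four
wires are used, join left to bottom and top to right. This divides the used
wires into closed paths. A path \emph{turns} at a cell if it enters
horizontally and leaves vertically, or the reverse. Let $T$ be the total
number of turns made at matches, a cell with four used wires counting twice.
The next claim is the heart of the proof.

\begin{claim}\label{cl:turns}
$T\ge2(M-A^2)$.
\end{claim}

\begin{proof}
Define the \emph{deficit} of a match to be $2$ minus the number of turns made
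there. We must show that the deficits sum to at most $2A^2$. A match whose row
and column both have level $\infty$ has deficit $0$.

Fix a pair of columns $i,i'$ of level $g$, and consider the rows of higher
level. Each such row has exactly one match in these two columns. By
Claim~\ref{cl:cells}, both vertical wires are used at that match. Its deficit
is $0$ if the horizontal wires are used, and $2$ if they are not. Rows of
level $\infty$ therefore contribute nothing.

Now let $g<h\le k$. All letters from $x_i$ to $x_{i'}$ have level at most $g$,
so none belongs to $x^{(h-1)}$. Hence all gaps adjacent to these letters have
the same $h$-label. By Claim~\ref{cl:flux}, exactly $A_h$ rows of level $h$
are unused there. So the columns $i,i'$ and the rows of level $h$ contribute
$2A_h$. Summing over pairs of columns gives $2\sum_{g<h}A_gA_h$. The matches
whose row has the smaller level contribute the same amount.

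Finally, take a pair of columns and a pair of rows of the same level. They
contain two matches. By the table, the total deficit is $0$ for equal readings
and $2$ for opposite readings. These cells contribute at most $2\sum_hA_h^2$.

The sum of all deficits is at most $4\sum_{g<h}A_gA_h+2\sum_hA_h^2=2A^2$.
\end{proof}

We can now carry out the averaging step. It also yields the symmetry that a
fold requires.

\begin{claim}\label{cl:average}
$\displaystyle 2F_\sigma(x)\ge\frac{M-A^2}{N-A}-1$.
\end{claim}

\begin{proof}
Along any wire, $i+j$ increases by $1$ modulo $N$. Cut each path whenever
$i+j$ passes from $0$ to $1$. Each resulting piece visits $N$ cells, with
$i+j\equiv1,2,\dots,N$, and accounts for $N$ wires. By Claim~\ref{cl:flux}
there are $2(N-A)$ pieces. By Claim~\ref{cl:turns}, one of them turns at
matches at least $(M-A^2)/(N-A)$ times. Discard its first cell, and lift the
rest to a path in $\Z^2$ with $2\le i+j\le N$.

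Consider three turns of this path, in order. If the first and third were in
the same row or column, the path would be straight between them, and the
second would not be a turn. So the third is strictly to the right of and below
the first.

Keep every second turn among those at matches, starting with the first. This
gives matches $(i_1,j_1),\dots,(i_m,j_m)$, strictly increasing in both
coordinates, with $2m\ge(M-A^2)/(N-A)-1$. The inequalities $i_1+j_1\ge2$ and
$i_m+j_m\le N$ give
\[
1-j_m<\dots<1-j_1<i_1<\dots<i_m<1-j_m+N .
\]
Also $x_{i_\ell}=y_{j_\ell}=\sigma(x_{1-j_\ell})$. Thus the chords
$(i_\ell,1-j_\ell)$ form a fold of $x$.
\end{proof}

\begin{claim}\label{cl:shrink}
$2F_\sigma(w)\ge2F_\sigma(x)/r-\delta_\sigma$.
\end{claim}

\begin{proof}
In a largest fold of $x$, keep chords number $1,r+1,2r+1,\dots$. At least
$F_\sigma(x)/r$ chords remain. Replace each position $i$ by $\lceil i/r\rceil$,
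the position of $w$ from which it was copied. Consecutive kept chords are at
least $r$ apart at both ends. Hence the inequalities in \eqref{eq:fold} among
the $i$'s and among the $j$'s stay strict.

The inequalities $j_1<i_1$ and $i_m<j_m+n$ may become equalities, but only if
the chord concerned joins two copies of one letter of $w$. This cannot happen
when $\sigma=\co$. When $\sigma=\id$, drop the first and last chords.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Combine Claims~\ref{cl:average} and~\ref{cl:shrink} with \eqref{eq:M}:
\[
2F_\sigma(w)\ge\frac{n^2-D-(A/r)^2}{n-A/r}-\frac1r-\delta_\sigma .
\]
Let $r\to\infty$ through even integers. By Claim~\ref{cl:peel}, $A/r\to a$,
and \eqref{eq:goal} follows.

As shown in Appendix~\ref{app:opt}, the fraction in \eqref{eq:goal} equals
$2(n-\sqrt D)$ at $a=n-\sqrt D$. This value of $a$ is always admissible when
$\sigma=\co$. When $\sigma=\id$ it is admissible for $1/3\le\rho\le2/3$. In
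these cases the theorem follows from \eqref{eq:F}. In the remaining case, the
occurrences of the more frequent letter form a palindrome of length
$f_{\id}(\rho)n$.
\end{proof}

\section{Words that attain the bounds}\label{sec:upper}

We now prove Theorem~\ref{thm:upper}. Fix $\sigma$ and $\rho$, and write
\[
\rho_1=\rho,\quad\rho_0=1-\rho,\quad q_c=\rho_{\sigma(c)},\quad
t=f_\sigma(\rho)/2 .
\]
Our word is made of blocks of two kinds. A \emph{$c$-block} consists mostly of
the letter $c$, with a fraction $\mu_c$ of dirt $\bar c$. The $c$-blocks fill a
fraction $\lambda_c$ of the word. In the analysis, each letter of a $c$-block
is given a weight $\alpha_c$. The following lemma is verified in
Appendix~\ref{app:param}.

\begin{lemma}\label{lem:param}
There are $\lambda_c,\mu_c,\alpha_c\in[0,1]$, for $c=0,1$, with
$\lambda_0+\lambda_1=1$ and
\begin{align}
\lambda_c(1-\mu_c)+\lambda_{\bar c}\mu_{\bar c}&=\rho_c,\label{eq:P1}\\
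\lambda_0\alpha_0+\lambda_1\alpha_1&=t,\label{eq:P2}
\end{align}
such that whenever $\lambda_c>0$,
\begin{equation}\label{eq:P3}
t\le q_c,\quad\mu_c\le\alpha_c,\quad
\Bigl(1-\frac t{q_c}\Bigr)(1-\mu_c)\le\alpha_c .
\end{equation}
\end{lemma}

For $\rho=1/2$ the values are $\lambda_c=1/2$ and
$\mu_c=\alpha_c=t=1-1/\sqrt2$, for either $\sigma$. This is the amount of dirt
used in~\cite{BGH17}.

Let $K\ge2$ and $u\ge1$ be integers. For $s=1,\dots,K$ put
\[
d_s=uK^{2(K+1-s)},\quad m_s=uK^{2(K+s)},\quad L=uK^{4K+1}.
\]
The circular word $v$ consists of $K$ \emph{segments} of length $L$. Segment
$s$ has period $m_s$. Each period is a $0$-block of length
$\lfloor\lambda_0K\rfloor m_s/K$ followed by a $1$-block filling the rest. A
$c$-block of segment $s$ repeats a pattern of length $d_s$. The pattern ends
with $\lfloor\mu_cK\rfloor d_s/K$ copies of $\bar c$, and its other letters
are $c$. All these lengths are integers, and $d_s$ divides $m_s/K$. As $s$
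grows, the blocks get longer and the dirt gets finer.

All constants implied by $O(\cdot)$ below are absolute. By periodicity and
\eqref{eq:P1}--\eqref{eq:P2}, an interval $I$ of segment $s$ has the following
properties.
\begin{enumerate}
\item[(a)] It has at most $(\rho_b+O(1/K))|I|+m_s$ copies of each letter $b$.
\item[(b)] Its total weight is at most $(t+O(1/K))|I|+m_s$.
\item[(c)] It meets at most $K|I|/d_s+2$ runs, because all run lengths within
the segment are multiples of $d_s/K$.
\item[(d)] If it lies inside a $c$-block, it has at most $\mu_c|I|+d_s$ copies
of $\bar c$ and at most $(1-\mu_c+1/K)|I|+d_s$ copies of $c$.
\end{enumerate}

\begin{claim}\label{cl:two}
Let $s<s'$. Let $I$ be an interval of segment $s'$ and $J$ an interval of
segment $s$. A fold of $v$ has at most $t(|I|+|J|)+O(L/K)$ chords joining $I$
to $J$, provided that $I$ contains only $i$-ends or only $j$-ends of these
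chords.
\end{claim}

\begin{proof}
These chords are monotone: as one end moves along $I$, the other moves along
$J$ in the opposite direction. Group them according to the block of segment
$s'$ that contains their end in $I$. Let $I'\subseteq I$ and $J'\subseteq J$
be the intervals spanned by one group. The intervals of different groups are
disjoint.

Suppose that $I'$ lies in a $c$-block, so that $\lambda_c>0$. Let $\ell_b$ be
the number of chords of the group whose letter in $I'$ is $b$. Put
$\gamma=1-t/q_c\in[0,1]$. We charge a share $1-\gamma$ of $\ell_c$ to $J'$,
and everything else to $I'$.

The $\ell_c$ chords end in $J'$ at letters $\sigma(c)$. By (a) and the
definition of $q_c$,
\begin{equation}\label{eq:J}
(1-\gamma)\ell_c\le(t+O(1/K))|J'|+m_s .
\end{equation}

Next, divide the group according to the run of segment $s$ in which a chord
ends. The chords of one part all have the same letter in $I'$, and different
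parts span disjoint intervals $I''\subseteq I'$. Apply (d) and \eqref{eq:P3}.
A part with letter $\bar c$ has at most $\alpha_c|I''|+d_{s'}$ chords. For a
part with letter $c$, the number of chords times $\gamma$ is at most
$(\alpha_c+1/K)|I''|+d_{s'}$. By (c) there are at most $K|J'|/d_s+2$ parts,
and $d_{s'}\le d_s/K^2$. Therefore
\begin{equation}\label{eq:I}
\gamma\ell_c+\ell_{\bar c}\le(\alpha_c+1/K)|I'|+|J'|/K+2d_{s'} .
\end{equation}

Add \eqref{eq:J} and \eqref{eq:I}, and sum over the groups. The terms
$\alpha_c|I'|$ add up to at most the weight of $I$. By (b) and
$m_{s'}\le L/K$, that weight is at most $t|I|+O(L/K)$. The terms in $|J'|$ add
up to at most $t|J|+O(L/K)$, and the terms $|I'|/K$ to at most $L/K$. There
are at most $2L/m_{s'}$ groups, and $m_s+2d_{s'}\le3m_{s'}/K^2$. So the
remaining terms total $O(L/K^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
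Take any fold of $v$. Partition the circle into two arcs, one containing all
the $i$-ends and the other all the $j$-ends. At most two segments meet both
arcs. Hence at most $L$ chords have both ends in the same segment.

The segment boundaries cut the two arcs into at most $K+2$ intervals. Group
the other chords according to the two intervals that they join. By
\eqref{eq:fold}, there are at most $K+1$ groups, and different groups span
disjoint stretches of the circle. Apply Claim~\ref{cl:two} to the stretches
spanned by each group. Their lengths sum to at most $KL$, so
\[
F_\sigma(v)\le tKL+O(L)=(t+O(1/K))KL .
\]

Given $n\ge K^{4K+2}$, take $u=\lfloor n/K^{4K+2}\rfloor$. Insert fewer than
$K^{4K+2}$ letters into $v$ to reach length $n$. The density of ones in $v$ is
$\rho+O(1/K)$. So changing $O(n/K+K^{4K+2})$ letters makes the number of ones
exactly $\lfloor\rho n\rfloor$. The resulting word satisfies
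\[
2F_\sigma\le f_\sigma(\rho)n+O(n/K+K^{4K+2}).
\]
Choose $K$ large in terms of $\e$, then let $n$ be large, and apply
\eqref{eq:F}.
\end{proof}

\section{Concluding remarks}

We have determined, at every letter density, the asymptotic length of the
longest antipalindrome and palindrome that a binary circular word must
contain. For balanced words the answer lies strictly between the trivial
constant $1/2$ and the conjectured constant $2/3$. Plotkin's average alone
gives $1/2$. The improvement comes from preceding it, as also happens in~\cite{DJLS13}, by
a first phase of adjustable size. In the extremal balanced words, the optimal
amount of peeling equals the density of the dirt.

Two questions remain. First, one may insist that the two halves of the
subsequence come from arcs of equal length. Theorem~\ref{thm:upper} rules out
$2/3$ for that variant too, but our lower bound does not control the lengths
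of the arcs. Second, Claim~\ref{cl:flux} relies on the alternation of $01$ and
$10$ around the circle, which is special to two letters. We do not determine
the constant for larger alphabets.

\appendices

\section{The optimization in Theorem~\ref{thm:lower}}\label{app:opt}

Put $z=n-a$. Since $n^2-a^2=z(2n-z)$,
\[
\frac{n^2-D-a^2}{n-a}=2n-z-\frac Dz .
\]
For $z>0$ this is largest at $z=\sqrt D$, where it equals $2(n-\sqrt D)$. We
have $D\le n^2$, so $a=n-\sqrt D$ is nonnegative. The condition
$a\le\min\{n_0,n_1\}$ is equivalent to $D\ge\max\{n_0,n_1\}^2$. This always
holds for $D=n_0^2+n_1^2$. For $D=2n_0n_1$ it holds exactly when
$\max\{n_0,n_1\}\le2\min\{n_0,n_1\}$, that is, when $1/3\le\rho\le2/3$.

\section{Proof of Lemma~\ref{lem:param}}\label{app:param}

First suppose that $\sigma=\co$, or that $\sigma=\id$ and
$1/3\le\rho\le2/3$. Then $(1-t)^2=\rho_0q_1+\rho_1q_0$, or equivalently
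\begin{equation}\label{eq:t}
\rho_0q_0+\rho_1q_1=2t-t^2 .
\end{equation}
We have $t>0$, and the computation in Appendix~\ref{app:opt} gives
$t\le\min\{\rho_0,\rho_1\}=\min\{q_0,q_1\}$. Define
\[
\alpha_c=\mu_c=\frac{q_c-t}{2q_c-t},\qquad
\lambda_c=\frac{(\rho_c-t)(2q_c-t)}{t}.
\]
These numbers are nonnegative, and $\mu_c<1/2$. By \eqref{eq:t},
\begin{align*}
t\sum_c\lambda_c&=2(2t-t^2)-3t+2t^2=t,\\
t\sum_c\lambda_c\mu_c&=(2t-t^2)-2t+2t^2=t^2 .
\end{align*}
Thus $\lambda_0+\lambda_1=1$, and \eqref{eq:P2} holds. Since
$1-2\mu_c=t/(2q_c-t)$, the left side of \eqref{eq:P1} equals
\[
\lambda_c(1-2\mu_c)+\sum_b\lambda_b\mu_b=(\rho_c-t)+t=\rho_c .
\]
Finally $1-\mu_c=q_c/(2q_c-t)$, so $(1-t/q_c)(1-\mu_c)=\mu_c$. This gives
\eqref{eq:P3}.

Now suppose that $\sigma=\id$ and some letter $c$ has $\rho_c>2/3$. Then
$t=\rho_c/2$ and $q_c=\rho_c$. Take $\lambda_c=1$, $\mu_c=\rho_{\bar c}$ and
$\alpha_c=t$, and set the three parameters of $\bar c$ to $0$. Equations
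\eqref{eq:P1} and \eqref{eq:P2} are immediate. For \eqref{eq:P3}, note that
$t\le q_c$, that $\mu_c<1/3<t$, and that
$(1-t/q_c)(1-\mu_c)=\rho_c/2=\alpha_c$. \hfill$\square$

\begin{thebibliography}{9}

\bibitem{LP99}
R.~B. Lyngs{\o} and C.~N.~S. Pedersen, ``Protein folding in the 2D HP model,''
BRICS Report RS-99-16, University of Aarhus, 1999.

\bibitem{MR19}
C.~M\"ullner and A.~Ryzhikov, ``Palindromic subsequences in finite words,'' in
\emph{Language and Automata Theory and Applications (LATA)}, 2019.

\bibitem{BM14}
B.~Bukh and J.~Ma, ``Longest common subsequences in sets of words,''
\emph{SIAM Journal on Discrete Mathematics}, vol.~28, no.~4, 2014.

\bibitem{BGH17}
B.~Bukh, V.~Guruswami, and J.~H{\aa}stad, ``An improved bound on the fraction
of correctable deletions,'' \emph{IEEE Transactions on Information Theory},
vol.~63, no.~1, 2017, arXiv:1507.01719.

\bibitem{GHL21}
V.~Guruswami, X.~He, and R.~Li, ``The zero-rate threshold for adversarial
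bit-deletions is less than $1/2$,'' in \emph{Proceedings of the Symposium on
Foundations of Computer Science (FOCS)}, 2021, arXiv:2106.05250.

\bibitem{DJLS13}
B.~K. Dey, S.~Jaggi, M.~Langberg, and A.~D. Sarwate, ``Upper bounds on the
capacity of binary channels with causal adversaries,'' \emph{IEEE Transactions
on Information Theory}, vol.~59, no.~6, 2013.

\bibitem{Plo60}
M.~Plotkin, ``Binary codes with specified minimum distance,'' \emph{IRE
Transactions on Information Theory}, vol.~6, no.~4, pp.~445--450, 1960.

\bibitem{TS90}
D.~Takahashi and J.~Satsuma, ``A soliton cellular automaton,'' \emph{Journal of
the Physical Society of Japan}, vol.~59, no.~10, 1990.

\bibitem{Tis08}
A.~Tiskin, ``Semi-local string comparison: Algorithmic techniques and
applications,'' \emph{Mathematics in Computer Science}, vol.~1, no.~4, 2008.

\end{thebibliography}
\end{document}
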